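# Consistency of the Successive Sampling Estimator with Applications to Respondent-Driven Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Gile's successive sampling estimator is a standard tool for estimating prevalence from a respondent-driven sample. It is defined by a recursion that alternates between estimating the degree distribution and recomputing inclusion probabilities. We determine when this procedure is consistent under the model from which it was derived. First, we study a calibrated estimator that solves the large-population version of the recursion. Its mean squared error is at most $\kappa/(n-1)$ for every population and every sample size $n\ge2$, where $\kappa$ is the ratio of the arithmetic to the harmonic mean degree. This rate is minimax optimal. The estimator is also asymptotically normal, with an estimable variance and with no restriction on the largest degrees. Second, for bounded degrees, we show that every self-consistent solution of Gile's equations is within $O_P(1/N)$ of the calibrated estimator, where $N$ is the population size. The recursion need not find such a solution. It is inconsistent after any fixed number of iterations, and when an explicit stability index exceeds one it is inconsistent however long it runs.

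*Keywords:* configuration model; exponential clocks; weighted sampling without replacement.

## 1 Introduction

### 1.1 Prevalence Estimation in Hidden Populations

Respondent-driven sampling (RDS) surveys a hard-to-reach population by asking participants to recruit their contacts [9]. Well-connected people are recruited more often, so their responses must be weighted down. The Volz–Heckathorn estimator [12] uses weights inversely proportional to degree. This overcorrects when a sizeable part of the population is sampled, because nobody can be recruited twice.

Gile [5] therefore modeled recruitment as *successive sampling*, that is, sampling without replacement with probability proportional to degree. The inclusion probabilities then depend on the degrees of people who were never observed. Her estimator resolves this circularity by iteration: it imputes the population from the current weights, computes inclusion probabilities in the imputed population, and updates the weights. A small number of iterations, such as three, is commonly used.

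This raises two questions. Is a solution of the self-consistency equations a good estimator when degrees are very heterogeneous? And does the recursion reach such a solution?

### 1.2 Preview of Our Contributions

#### 1.2.1 Guarantees for a Calibrated Estimator

Successive sampling can be represented as a race of exponential clocks. An observer who knew when the race stopped could form unbiased and uncorrelated weights. We estimate this time by requiring the weights to sum to the population size. All weights move in the same direction when the time changes, so the resulting error has an exact expression.

That expression gives a finite-sample bound with no condition on the degrees or the sampling fraction (Theorem 1), and a matching lower bound shows that its rate is optimal (Proposition 1). It also gives a central limit theorem and confidence intervals for arbitrarily heavy upper tails of the degree distribution (Theorem 2).

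#### 1.2.2 When the Recursion Succeeds and When It Fails

For bounded degrees, self-consistent solutions inherit these guarantees asymptotically (Theorem 3). The recursion reduces to iterating a decreasing scalar map, so it overshoots its target at every step. Theorem 4 identifies the index that governs stability. In one example, the true prevalence is $0.80$ while the three-step estimator converges to about $0.64$, and no number of further steps makes it consistent.

### 1.3 Related Works

The asymptotic theory of successive sampling goes back to Rosén [11], Hájek [8] and Gordon [6], and we use the classical representation by exponential clocks. Lemma 4 is a quantitative form of their approximation to the inclusion probabilities, which we prove for completeness.

Estimation with unknown inclusion probabilities was studied by Andreatta and Kaufman [1], Bickel, Nair and Wang [2], and Gordon [7], with applications to oil discovery. These are the closest earlier works. The calibration equation below belongs to that literature, as does its large-sample theory for finitely many size classes. We claim neither the estimator nor that case of Theorem 2. To our knowledge, the finite-sample bound, the limit theorem under Assumption A, and the analysis of Gile's recursion are new.

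The leave-one-out identity in Lemma 2 comes from priority and bottom-$k$ sampling [3, 4]. There the stopping threshold is observed, whereas in a survey it is not. Li and Rohe [10] proved central limit theorems for RDS under a different model, in which sampling is with replacement along a tree.

### 1.4 Outline of the Paper

Section 2 defines the model and the recursion. Section 3 analyzes the calibrated estimator, and Section 4 relates it to the recursion. Section 5 gives an example and Section 6 discusses limitations. Proofs are in Appendix A.

## 2 Setup and Problem Statement

A population of known size $N$ has fixed positive integer degrees $d_i$ and fixed outcomes $y_i\in[0,1]$. The target is $\mu=N^{-1}\sum_i y_i$. Write
$$\bar d=\frac1N\sum_{i=1}^N d_i,\qquad \kappa=\bar d\cdot\frac1N\sum_{i=1}^N\frac1{d_i}.$$
We draw a sample $S$ of size $n$, with $2\le n<N$, by successive sampling. Each draw selects a previously unselected unit with probability proportional to its degree. We observe $(d_i,y_i)$ for $i\in S$.

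This is exactly the law of RDS on the configuration model, in which unit $i$ has $d_i$ half-edges and all half-edges are paired uniformly at random. At each step, the survey either follows an unexplored half-edge of a participant or draws a new seed from the nonparticipants with probability proportional to degree. The choice of step may depend on the past.

**Lemma 1** (Gile [5]). *The first $n$ distinct participants form a successive sample.*

Let $v_k$ be the number of sampled units of degree $k$. For a positive vector $q$ indexed by the observed degrees, define
$$w_k(q)=\frac{v_k/q_k}{\sum_l v_l/q_l},\qquad \tilde\mu(q)=\frac{\sum_{i\in S}y_i/q_{d_i}}{\sum_{i\in S}1/q_{d_i}}.$$

**Algorithm 1** (Gile's recursion).

1. Set $q^{(0)}_k=k$.
2. For $j=1,\dots,R$:
   - choose integers $\hat N_k$ with sum $N$ and $|\hat N_k-Nw_k(q^{(j-1)})|\le1$;
   - let $q^{(j)}_k$ be the inclusion probability of a unit of degree $k$ in a successive sample of size $n$ from the population with $\hat N_k$ units of each degree $k$.
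3. Output $\tilde\mu(q^{(R)})$.

If some $\hat N_k$ is zero, any positive value may be used for $q_k^{(j)}$. This has vanishing probability in the regime of Section 4. Implementations approximate the inclusion probabilities by simulation, while we take them to be exact.

We call positive integers $(\hat N_k)$ with sum $N$ *$\rho$-self-consistent* if their inclusion probabilities $q$ satisfy $|\hat N_k-Nw_k(q)|\le\rho$ for all $k$. Our goal is to determine the accuracy of $\tilde\mu(q)$, both for such solutions and for the output of Algorithm 1.

## 3 Methods

### 3.1 Method Outline

For $x>0$, put
$$p(x)=1-e^{-x},\qquad r(x)=\frac1{p(x)}-1,\qquad \ell(x)=xr(x),\qquad \psi(x)=\frac1{4\sinh^2(x/2)},\qquad h(x)=x\psi(x).$$
Then $\psi=-r'=r(1+r)$. The function $\ell(x)=xp'(x)/p(x)$ is strictly decreasing, with values in $(0,1)$.

**Algorithm 2** (calibrated estimator). Find the solution $\hat t>0$ of
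$$\sum_{i\in S}\frac1{p(\hat t d_i)}=N,\tag{1}$$
and output
$$\hat\mu=\frac1N\sum_{i\in S}\frac{y_i}{p(\hat t d_i)}.$$

The left side of (1) decreases continuously from $\infty$ to $n$. The solution is therefore unique and can be found by bisection, with no simulation.

### 3.2 An Exact Expression for the Error

Let $T_i$ be independent exponential variables with rates $d_i$. By memorylessness, we may take $S=\{i:T_i<\tau\}$, where $\tau$ is the $(n+1)$-th smallest clock. For $z\in\mathbb R^N$, define
$$\mathcal E_z(t)=\sum_{i=1}^N z_i\left(\frac{\mathbb 1\{T_i<t\}}{p(td_i)}-1\right).$$

**Lemma 2.** *Let $\tau_i$ be the $n$-th smallest of the clocks other than $T_i$. For every deterministic $z$,*
$$\mathbb E\,\mathcal E_z(\tau)^2=\sum_i z_i^2\,\mathbb E\,r(\tau_id_i)\le\frac{N\bar d}{n-1}\sum_i\frac{z_i^2}{d_i}.$$

The next lemma replaces the unobserved $\tau$ by $\hat t$, with no remainder term.

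**Lemma 3.** *There is a random $\theta\in[0,1]$ such that*
$$N(\hat\mu-\mu)=\mathcal E_y(\tau)-\theta\,\mathcal E_{\mathbf 1}(\tau).\tag{2}$$
*If $\hat t\ne\tau$, then $\theta$ is the average of the sampled outcomes with weights $|r(\hat td_i)-r(\tau d_i)|$. Otherwise $\theta$ is arbitrary.*

### 3.3 Finite-Sample Error Bounds

**Theorem 1.** *For every population and every $2\le n<N$,*
$$\mathbb E(\hat\mu-\mu)^2\le\frac{\kappa}{n-1}.$$

In particular, $\hat\mu$ is consistent whenever $\kappa=o(n)$. The dependence on $\kappa$ and $n$ is optimal up to a constant.

**Proposition 1.** *Let $N$ be even, $n\le N/4$, and $1\le D\le n$ an integer. Suppose half of the units have degree $1$ and the rest have degree $D$, so that $D/4\le\kappa\le D$. Every estimator, even one that knows all degrees, has mean squared error at least $\kappa/(384n)$ for some binary outcome vector.*

### 3.4 Asymptotic Normality

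Consider a sequence of populations with $n\to\infty$. Let $t_*$ solve $\sum_ip(t_*d_i)=n$, and set
$$\theta_*=\frac{\sum_i\ell(t_*d_i)y_i}{\sum_i\ell(t_*d_i)},\qquad W=\sum_ir(t_*d_i),\qquad V=\sum_ir(t_*d_i)(y_i-\theta_*)^2.$$
Their sample counterparts are
$$\hat\theta=\frac{\sum_{i\in S}h(\hat td_i)y_i}{\sum_{i\in S}h(\hat td_i)},\qquad \hat V=\sum_{i\in S}\psi(\hat td_i)(y_i-\hat\theta)^2 .$$

**Assumption A.** For a constant $c>0$, we have $n/N\le1-c$. Moreover, $\bar d/\min_id_i=o(\sqrt n)$.

The sampling fraction may vanish, and the mean degree may diverge.

**Theorem 2.** *Under Assumption A, if $\liminf V/W>0$, then*
$$\frac{N(\hat\mu-\mu)}{\sqrt V}\Rightarrow\mathcal N(0,1),\qquad \frac{\hat V}{V}\to1\ \text{ in probability}.$$

Thus $\hat\mu\pm z_{1-\alpha/2}\hat V^{1/2}/N$ is an asymptotically exact confidence interval. The outcomes in $V$ are centered at $\theta_*$ rather than $\mu$, which reflects the estimation of the inclusion probabilities.

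## 4 Analysis of the Recursion

### 4.1 Reduction to a Scalar Map

**Assumption B.** The degrees lie in a fixed set $\{k_1<\dots<k_m\}$ with $m\ge2$. The proportion of units of degree $k$ tends to $\nu_k>0$, and $n/N\to f\in(0,1)$.

Assumption B implies Assumption A. Let $t_\circ$ solve $\sum_k\nu_kp(t_\circ k)=f$. The limiting degree proportions in the sample are $u_k=\nu_kp(t_\circ k)/f$.

For $t>0$, let $\omega(t)$ be the probability vector proportional to $(u_k/p(tk))_k$. Its limit $\omega(0)$ is proportional to $(u_k/k)_k$. Define $F(t)$ by
$$\sum_k\omega_k(t)\,p\bigl(F(t)k\bigr)=f.\tag{3}$$
This is the large-population version of one step of Algorithm 1, as the next lemma allows us to show.

**Lemma 4.** *Suppose that all degrees are at most $K$ and that $c\le n/N\le1-c$. Then*
$$|\mathbb P(i\in S)-p(t_*d_i)|\le C/N$$
*for all $i$, where $C$ depends only on $K$ and $c$.*

**Lemma 5.** *The map $F$ is smooth and strictly decreasing on $[0,\infty)$, and $t_\circ$ is its only fixed point. Moreover, $F'(t_\circ)=-\lambda$, where*
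$$\lambda=\frac{\sum_k\nu_k\,\ell(t_\circ k)}{\sum_ku_k\,\ell(t_\circ k)}-1.\tag{4}$$
*If $-(k_m/k_1)\log(1-f)\le5/4$, then $\lambda<1$ and $t_\circ$ is also the only fixed point of $F\circ F$.*

### 4.2 Self-Consistent Solutions

**Theorem 3.** *Under Assumption B, there is $\rho_0$ such that the following holds for every fixed $\rho\ge\rho_0$ and some constant $C$. With probability tending to one, a $\rho$-self-consistent solution exists, and every such solution satisfies*
$$|\tilde\mu(q)-\hat\mu|\le C/N.$$

Hence self-consistent solutions are $\sqrt n$-consistent, and they satisfy Theorem 2 under its nondegeneracy condition.

### 4.3 Convergence and Failure of the Iteration

**Theorem 4.** *Suppose Assumption B holds.*

1. *Let $y_i=\mathbb 1\{d_i=k_1\}$. For every fixed $R\ge0$, the estimator $\tilde\mu(q^{(R)})$ converges in probability to a constant different from $\lim\mu=\nu_{k_1}$.*
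2. *For the same outcome, if $\lambda>1$, there is $\varepsilon>0$ such that*
$$\mathbb P\left(\inf_{R\ge0}|\tilde\mu(q^{(R)})-\mu|\ge\varepsilon\right)\to1.$$
3. *Suppose that $\lambda<1$, that $t_\circ$ is the only fixed point of $F\circ F$, and that $R/\log N\to\infty$. Then $\tilde\mu(q^{(R)})-\hat\mu=O_P(1/N)$ for arbitrary outcomes.*

Part 2 covers every stopping rule, including one that depends on the data. Since $1-p(x)\le\ell(x)<1$, the case $\lambda>1$ requires $\sum_ku_kp(t_\circ k)>1/2$. Instability can therefore occur only if the average participant has inclusion probability above one half.

## 5 A Numerical Illustration

Let 80% of the population have degree $1$ and 20% have degree $50$. Choose the sampling fraction so that $t_\circ=0.1$, which gives $f\approx0.2748$ and $u_1\approx0.2771$.

We have $\ell(0.1)\approx0.9508$ and $\ell(5)\approx0.0339$. The numerator and denominator in (4) are about $0.767$ and $0.288$, so $\lambda\approx1.67$.

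For the outcome $y_i=\mathbb 1\{d_i=1\}$, whose prevalence is $0.80$, iterating (3) gives the following limits.

| Iterations $R$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Limit of $\tilde\mu(q^{(R)})$ | 0.95 | 0.62 | 0.92 | 0.64 |

The case $R=0$ is the Volz–Heckathorn estimator. By Theorem 4, further iterations never remove the bias. In contrast, $\kappa\approx8.7$, and Theorem 1 bounds the root mean squared error of $\hat\mu$ by $3/\sqrt{n-1}$.

## 6 Discussion

Gile's self-consistency equations define a consistent and asymptotically normal estimator, but the usual recursion can fail to solve them. Solving (1) instead removes this difficulty and yields a finite-sample guarantee and a closed-form variance estimate.

These results have limits. Theorems 3 and 4 assume bounded degrees and exactly computed inclusion probabilities. Theorem 4 does not decide the boundary case $\lambda=1$, or the case in which a stable fixed point coexists with a cycle. All results assume that $N$ is known and that degrees are reported correctly. Finally, the configuration model has no homophily, so it does not describe bias caused by community structure.

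## References

[1] G. Andreatta and G. M. Kaufman. Estimation of finite population properties when sampling is without replacement and proportional to magnitude. *J. Amer. Statist. Assoc.* 81, 1986.

[2] P. J. Bickel, V. N. Nair and P. C. C. Wang. Nonparametric inference under biased sampling from a finite population. *Ann. Statist.* 20, 1992.

[3] E. Cohen and H. Kaplan. Summarizing data using bottom-$k$ sketches. *Proc. PODC*, 2007.

[4] N. Duffield, C. Lund and M. Thorup. Priority sampling for estimation of arbitrary subset sums. *J. ACM* 54, 2007.

[5] K. J. Gile. Improved inference for respondent-driven sampling data with application to HIV prevalence estimation. *J. Amer. Statist. Assoc.* 106, 2011.

[6] L. Gordon. Successive sampling in large finite populations. *Ann. Statist.* 11, 1983.

[7] L. Gordon. Estimation for large successive samples with unknown inclusion probabilities. *Adv. Appl. Math.* 14, 1993.

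[8] J. Hájek. *Sampling from a Finite Population.* Dekker, 1981.

[9] D. D. Heckathorn. Respondent-driven sampling: a new approach to the study of hidden populations. *Social Problems* 44, 1997.

[10] X. Li and K. Rohe. Central limit theorems for network driven sampling. *Electron. J. Stat.* 11, 2017.

[11] B. Rosén. Asymptotic theory for successive sampling with varying probabilities without replacement, I and II. *Ann. Math. Statist.* 43, 1972.

[12] E. Volz and D. D. Heckathorn. Probability based estimation theory for respondent driven sampling. *J. Official Statist.* 24, 2008.

## Appendix A. Mathematical Proofs

### A.1 Sampling Identities

*Proof of Lemma 1.* Reveal the pairing only as half-edges are followed. A followed half-edge is paired with a uniformly chosen unpaired one, and all half-edges of nonparticipants are unpaired. Given the past, and given that the step reaches a nonparticipant, that person is therefore chosen with probability proportional to degree. Seeds have the same conditional law. ∎

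*Proof of Lemma 2.* Let $\xi_i=\mathbb 1\{i\in S\}/p(\tau d_i)$. We have $i\in S$ exactly when $T_i<\tau_i$, and then $\tau=\tau_i$. Conditioning on the other clocks gives
$$\mathbb E\xi_i=1,\qquad \mathbb E\xi_i^2=1+\mathbb E\,r(\tau_id_i).$$

For $i\ne j$, let $\tau_{ij}$ be the $(n-1)$-th smallest of the other $N-2$ clocks. Both units are sampled exactly when $T_i,T_j<\tau_{ij}$, and then $\tau=\tau_{ij}$. Hence $\mathbb E\xi_i\xi_j=1$, which proves the equality.

Given the past, each spacing between successive clocks is exponential with rate at most $N\bar d$. Thus $\tau_i$ stochastically dominates $G/(N\bar d)$, where $G\sim\mathrm{Gamma}(n,1)$. The inequality follows from $r(x)\le1/x$ and $\mathbb E\,G^{-1}=1/(n-1)$. ∎

*Proof of Lemma 3.* Put $\Delta_i=r(\hat td_i)-r(\tau d_i)$. By the definition of $\hat\mu$ and by (1),
$$N(\hat\mu-\mu)=\mathcal E_y(\tau)+\sum_{i\in S}y_i\Delta_i,\qquad \sum_{i\in S}\Delta_i=-\mathcal E_{\mathbf 1}(\tau).$$
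Since $r$ is strictly decreasing, the $\Delta_i$ have a common sign, and they vanish only if $\hat t=\tau$. This gives (2) with the stated $\theta$. ∎

### A.2 Finite-Sample Error Bounds

*Proof of Theorem 1.* The right side of (2) equals $(1-\theta)\mathcal E_y(\tau)-\theta\,\mathcal E_{\mathbf 1-y}(\tau)$. By Cauchy–Schwarz, its square is at most $\mathcal E_y(\tau)^2+\mathcal E_{\mathbf 1-y}(\tau)^2$. Apply Lemma 2, use $y_i^2+(1-y_i)^2\le1$, and divide by $N^2$. ∎

*Proof of Proposition 1.* Draw $\Theta$ uniformly from $[0,1]$. Given $\Theta$, assign independent Bernoulli$(\Theta)$ outcomes to the half with degree $1$, and outcome zero to the other half.

Let $M$ be the number of sampled units from the first half. It is independent of the outcomes. At least $N/4$ units of the second half remain at every draw, so $\mathbb EM\le2n/(2+D)\le2n/D$.

Given $M$, the expected posterior variance of $\Theta$ is $1/(6(M+2))$. At least $N/4$ units of the first half are unsampled. By the law of total variance, the posterior variance of $\mu$ is therefore at least $1/16$ times that of $\Theta$. By Jensen's inequality, the Bayes risk is at least
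$$\frac1{96(2n/D+2)}\ge\frac D{384n}\ge\frac{\kappa}{384n}.$$
Some binary outcome vector has at least this risk. ∎

### A.3 Asymptotic Normality

*Proof of Theorem 2.* Write $p_i=p(t_*d_i)$, $\eta=\bar d/\min_id_i$ and $\sigma^2=\sum_ip_i(1-p_i)$. For fixed $\varepsilon\in(0,1/2]$, put $t_\pm=(1\pm\varepsilon)t_*$.

**Step 1: deterministic estimates.** Since $p(x)\le x$, we have $t_*\ge n/(N\bar d)$. Together with $1/p(x)\le1+1/x$, this gives $\max_i1/p_i\le2N\eta/n$. By Cauchy–Schwarz, $W\ge N^2/n-N\ge cN^2/n$. Therefore
$$cN\le W=o(N^2),\qquad \max_i\frac1{p_i}=o(\sqrt W),\qquad \sigma^2\ge\frac{cn}{2\eta}\to\infty.\tag{5}$$
In particular, $\sum_i1/p_i=N+W=O(W)$.

The formula for $\psi$ gives $\psi(x)\le x^{-2}$, $|\psi'(x)|\le Cx^{-3}$ and $|h'(x)|\le Cx^{-2}$. Hence $h(t_*d_i)\le1/p_i$ and $\psi(t_*d_i)\le1/p_i^2$. Moreover, for $t\in[t_-,t_+]$,
$$|r(td_i)-r(t_*d_i)|+|h(td_i)-h(t_*d_i)|\le\frac{C\varepsilon}{p_i},\qquad |\psi(td_i)-\psi(t_*d_i)|\le\frac{C\varepsilon}{p_i^2}.\tag{6}$$

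**Step 2: the stopping time.** Let $K(t)$ be the number of clocks below $t$. The inequalities $1-(1-a)^\varepsilon\ge\varepsilon a$ and $(1-a)^{-\varepsilon}-1\ge\varepsilon a$ imply
$$D_\pm:=|\mathbb EK(t_\pm)-n|\ge\varepsilon\sigma^2.$$
Also $\operatorname{Var}K(t_\pm)\le\sigma^2+D_\pm$. By Chebyshev's inequality and (5), $\tau/t_*\to1$ in probability.

**Step 3: sums over the sample.** We claim that, for $a\in\{1,2\}$ and deterministic $b_i$ with $|b_i|\le p_i^{-a}$,
$$\sum_{i\in S}b_i=\sum_ip_ib_i+\begin{cases}o_P(N),&a=1,\\ o_P(W),&a=2.\end{cases}\tag{7}$$

First replace $S$ by $\{i:T_i<t_*\}$. The sum then has mean $\sum_ip_ib_i$. Its variance is at most $W$ for $a=1$, and at most $W\max_ip_i^{-2}$ for $a=2$. By (5), its fluctuations have the required order.

When $\tau\in[t_-,t_+]$, the replacement affects only units with $T_i\in[t_-,t_+]$. Since $xe^{-x/2}\le p(x)$, unit $i$ has this property with probability at most $2\varepsilon p_i$. The expected absolute contribution of these units is $O(\varepsilon N)$ for $a=1$ and $O(\varepsilon W)$ for $a=2$. As $\varepsilon$ is arbitrary, (7) follows.

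**Step 4: replacing $\tau$ by $t_*$.** As $t$ decreases, $\mathcal E_z(t)$ is a martingale for the filtration generated by $(\max(T_i,t))_i$. If $|z_i|\le1$ for all $i$, Doob's inequality and (6) give
$$\mathbb E\sup_{t_-\le t\le t_+}|\mathcal E_z(t)-\mathcal E_z(t_+)|^2\le4\sum_i\bigl(r(t_-d_i)-r(t_+d_i)\bigr)=O(\varepsilon W).$$
With Step 2, we obtain
$$\mathcal E_z(\tau)=\mathcal E_z(t_*)+o_P(\sqrt W)=O_P(\sqrt W).\tag{8}$$

**Step 5: the calibration parameters.** Let $B(t)=\sum_{i\in S}r(td_i)$. Then $B(\hat t)=N-n$ and $B(\tau)=N-n+\mathcal E_{\mathbf 1}(\tau)$. By (5) and (8), their ratio tends to one in probability. Convexity of the exponential gives $B(st)\le B(t)/s$ for $s\ge1$. Hence
$$|\log(\hat t/\tau)|\le|\log(B(\tau)/B(\hat t))|=o_P(1).$$

The weights in Lemma 3 are $|\int_\tau^{\hat t}h(td_i)\,dt/t|$. Let $z\in\{y,\mathbf 1\}$. By (6), (7) and the identity $ph=\ell$,
$$\sum_{i\in S}z_ih(td_i)=\sum_iz_i\ell(t_*d_i)+o_P(N),$$
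uniformly for $t$ between $\tau$ and $\hat t$. Since $\ell\ge1-p$, we have $\sum_i\ell(t_*d_i)\ge cN$. It follows that $\theta-\theta_*$ and $\hat\theta-\theta_*$ are both $o_P(1)$.

**Step 6: conclusion.** By (2) and (8),
$$N(\hat\mu-\mu)=\mathcal E_{y-\theta_*\mathbf 1}(t_*)+o_P(\sqrt W).$$
The leading term is a sum of independent centered variables with total variance $V$. Each is bounded by $\max_i1/p_i=o(\sqrt V)$, so Lindeberg's theorem applies.

Finally, (6), (7), Step 5 and the identity $p\psi=r$ give $\hat V=V+o_P(W)$. ∎

### A.4 Inclusion Probabilities and the Scalar Map

*Proof of Lemma 4.* All constants depend only on $K$ and $c$. The time $t_*$ lies in a fixed compact subset of $(0,\infty)$. Let $\zeta$ be the $n$-th smallest clock.

For $|s|$ below a small constant, the expected number of clocks below $t_*+s$ differs from $n$ by at least $c_1N|s|$. Hoeffding's inequality gives
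$$\mathbb P(|\zeta-t_*|>|s|)\le2e^{-2c_1^2Ns^2}.$$
Also, $\zeta$ is stochastically dominated by $\mathrm{Gamma}(n,1)/(N-n)$, which has bounded fourth moment. Hence $\mathbb E(\zeta-t_*)^2=O(1/N)$.

Now $\mathbb P(i\in S)=\mathbb E\,p(\tau_id_i)$, where $\zeta\le\tau_i\le\tau$ and $\mathbb E(\tau-\zeta)\le1/(N-n)$. Taylor's theorem yields, uniformly in $i$,
$$\mathbb P(i\in S)=p(t_*d_i)+d_ie^{-t_*d_i}\,\mathbb E(\zeta-t_*)+O(1/N).$$
Sum this over $i$. Both the left side and the first term on the right sum to $n$, while $\sum_id_ie^{-t_*d_i}$ has order $N$. Thus $\mathbb E(\zeta-t_*)=O(1/N)$, and substituting back proves the lemma. ∎

*Proof of Lemma 5.* The function $p(tk)/t$ extends smoothly to $t=0$, so $F$ is smooth by the implicit function theorem.

Since $\partial_t\log p(tk)=\ell(tk)/t$ is strictly decreasing in $k$, the ratio $\omega_k(t')/\omega_k(t)$ is strictly increasing in $k$ whenever $t'>t\ge0$. This has two consequences. First, $\omega_{k_1}(t)$ is strictly decreasing in $t$. Second, $\sum_k\omega_k(t)p(sk)$ is strictly increasing in $t$ for each $s>0$, so $F$ is strictly decreasing. As $\omega(t_\circ)=\nu$, the unique fixed point is $t_\circ$.

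Let $Q_k=\omega_k(t)p(F(t)k)/f$, which is a probability vector. Differentiating (3) gives
$$\frac{d\log F}{d\log t}=\frac{\sum_kQ_k\ell(tk)-\sum_k\omega_k(t)\ell(tk)}{\sum_kQ_k\ell(F(t)k)}.\tag{9}$$
At $t=t_\circ$ we have $Q=u$, which gives (4).

By (3), $F$ takes values in $I=[-\log(1-f)/k_m,\,-\log(1-f)/k_1]$. Under the last hypothesis of the lemma, $\ell(tk)\ge\ell(5/4)>1/2$ for all $t\in I$ and all $k$. The absolute value of (9) is then at most $(1-\ell(5/4))/\ell(5/4)<1$ on $I$. So $F$ is a contraction of $I$ on the logarithmic scale, which proves both remaining claims. ∎

### A.5 Analysis of the Recursion

Define $\omega^N$ and $F_N$ as in (3), with $u_k$ and $f$ replaced by $v_k/n$ and $n/N$. The map $F_N$ is decreasing, and (1) says that $F_N(\hat t)=\hat t$.

Fix a compact interval $[a,b]\subset(0,\infty)$ containing $I$ in its interior. By (7), $v_k/n\to u_k$ in probability. Hence $F_N\to F$ in $C^1[0,b]$ and $\hat t\to t_\circ$, both in probability. We work on the event that $v_k/n\ge u_k/2$ for all $k$, whose probability tends to one.

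Both proofs use the following description of one step. Suppose that integer counts with sum $N$ satisfy $\hat N_k/N=\omega^N_k(t)+O(1/N)$ for some $t\in[0,b]$. Let $s$ solve $\sum_k\hat N_kp(sk)=n$, and let $q$ be the inclusion probabilities of this population. For large $N$ we have $s\in[a,b]$, and
$$s=F_N(t)+O(1/N),\qquad w(q)=\omega^N(s)+O(1/N).\tag{10}$$
The first estimate holds because $s\mapsto p(sk)$ has derivative bounded below on $[a,b]$. The second is Lemma 4 applied to the imputed population. Its constant does not depend on the constant assumed for the counts.

Finally, let $\bar y_k$ be the mean sampled outcome at degree $k$. Then
$$\tilde\mu(q)=\sum_kw_k(q)\bar y_k,\qquad \hat\mu=\sum_k\omega_k^N(\hat t)\bar y_k,$$
and consequently
$$|\tilde\mu(q)-\hat\mu|\le C\bigl(|s-\hat t|+1/N\bigr).\tag{11}$$

*Proof of Theorem 3.* Round $N\omega^N(\hat t)$ to integers with sum $N$. By (10), $s=\hat t+O(1/N)$ and $w(q)=\omega^N(\hat t)+O(1/N)$. These counts are therefore $\rho_0$-self-consistent for some constant $\rho_0$.

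Conversely, take any $\rho$-self-consistent counts, with associated time $s$. Lemma 4 gives $\hat N_k/N=\omega^N_k(s)+O(1/N)$. Applying (10) with $t=s$ yields $s-F_N(s)=O(1/N)$. The function $t-F_N(t)$ has slope at least one and vanishes at $\hat t$. Hence $s-\hat t=O(1/N)$, and (11) completes the proof. ∎

*Proof of Theorem 4.* Let $t_0=0$, and let $t_j$ be the time associated with the $j$-th imputed population. By induction from (10), uniformly in $j$,
$$t_{j+1}=F_N(t_j)+O(1/N),\qquad w(q^{(j)})=\omega^N(t_j)+O(1/N).\tag{12}$$
For the outcome in parts 1 and 2, the estimator equals $w_{k_1}(q^{(R)})$. Recall that $\omega_{k_1}$ is strictly decreasing and equals $\nu_{k_1}$ at $t_\circ$.

*Part 1.* For fixed $R$, (12) shows that $t_R$ converges in probability to the $R$-th iterate $F^R(0)$. Since $F$ is injective and fixes $t_\circ\ne0$, this iterate differs from $t_\circ$. The estimator therefore converges to $\omega_{k_1}(F^R(0))\ne\nu_{k_1}$.

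*Part 2.* Since $F'(t_\circ)<-1$, there is $\delta>0$ with $[t_\circ-\delta,t_\circ+\delta]\subset(0,b)$ such that
$$F(t_\circ-\delta)>t_\circ+\delta,\qquad F(t_\circ+\delta)<t_\circ-\delta.$$
With probability tending to one, $\sup_j|t_{j+1}-F(t_j)|$ is smaller than the margins in both inequalities. On this event, monotonicity and induction give $t_j\le t_\circ-\delta$ for all even $j$, and $t_j\ge t_\circ+\delta$ for all odd $j$. The claim follows from (12) and the strict monotonicity of $\omega_{k_1}$.

*Part 3.* The map $F\circ F$ is increasing and sends $[0,b]$ into itself. Its iterates from $0$ and from $b$ are monotone, so both converge to its only fixed point. Therefore $F^j\to t_\circ$ uniformly on $[0,b]$.

Choose $\lambda'<1$ and $\delta>0$ such that $|F'|<\lambda'$ on $[t_\circ-2\delta,t_\circ+2\delta]\subset(0,b)$. Then choose $j_0$ with $|F^{j_0}(0)-t_\circ|<\delta/4$. With probability tending to one, $|F_N'|\le\lambda'$ on that interval, and both $\hat t$ and $t_{j_0}$ lie within $\delta/2$ of $t_\circ$.

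For large $N$, induction with (12) shows that all later iterates stay within $\delta$ of $\hat t$ and satisfy
$$|t_{j+1}-\hat t|\le\lambda'|t_j-\hat t|+C/N.$$
Thus
$$|t_R-\hat t|\le\delta(\lambda')^{R-j_0}+\frac{C}{N(1-\lambda')}.$$
This is $O(1/N)$ when $R/\log N\to\infty$, and (11) completes the proof. ∎
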